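\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\w}[1]{\mathbf{#1}}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}

\title[Exponential genericity in subgroups]{Exponential Genericity in Subgroups of Acylindrically Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ding and Yang showed that WPD elements are exponentially generic in every word metric on an acylindrically hyperbolic group $G$. We extend their theorem to subgroups $H\le G$, counted in the metric of $G$. The proportion of exceptional elements in the $n$-ball of $H$, or in any translate of it, is at most $2\exp(-n/C^r)$. Here $C$ does not depend on $H$, and $r$ measures the injectivity radius of the Schreier graph up to distance $n$. In particular, WPD elements are exponentially generic in every coset of every infinite normal subgroup. Examples show that the exponential dependence on $r$ is necessary, and that genericity can fail when $r$ grows like $\log n$. For an arbitrary non-elementary subgroup, and indeed for an arbitrary subadditive length function, we show that the Poincar\'e series of the exceptional set converges at the critical exponent.
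\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
A group is acylindrically hyperbolic, in the sense of Osin \cite{Os}, when it is not virtually cyclic and acts on a hyperbolic space with a loxodromic element satisfying the weak proper discontinuity (WPD) condition of Bestvina--Fujiwara \cite{BF}. Mapping class groups and $\mathrm{Out}(F_N)$ are the motivating examples. This paper asks how common WPD elements are in a subgroup of such a group, when the subgroup is counted in the ambient word metric.

Let $G$ be a group with a finite symmetric generating set $S$. Write $|g|$ for word length, $B_n=\{g:|g|\le n\}$, and
\[
\omega(A)=\limsup_{n\to\infty}\frac{\log|A\cap B_n|}{n}\qquad(A\subseteq G).
\]
A property is \emph{generic in $A$} if the proportion of $A\cap B_n$ that fails it tends to zero, and \emph{exponentially generic in $A$} if this proportion decays exponentially. For an isometric action on a space $X$, put $\tau_X(g)=\lim_m d(o,g^mo)/m$.

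Suppose that $G$ acts on a geodesic space with two independent strongly contracting WPD elements. The main theorem of Ding and Yang \cite{DY} states that strongly contracting WPD elements are exponentially generic in $G$. For a subgroup $H$ this gives no information in general, because $H\cap B_n$ can itself be exponentially small in $B_n$.

Let $E(G)$ be the maximal finite normal subgroup of $G$. For $H\le G$ define
\[
r_H(n)=\max_{g\in B_n}\ \min\bigl\{|p|:\ p\in g^{-1}Hg\setminus E(G)\bigr\},
\]
where $\min\varnothing=\infty$. This is the least $r$ such that each vertex in the $n$-ball of the Schreier graph $H\backslash G$ carries a loop of length at most $r$ with label outside $E(G)$. It plays the role of twice the largest injectivity radius on that ball.

\begin{mainthm}[Genericity in subgroups]\label{ThmA}
Let a group $G$ with a finite symmetric generating set $S$ act isometrically on a geodesic metric space $X$, with two independent strongly contracting WPD elements. There is $C>1$ such that the following holds for every subgroup $H\le G$, every $a\in G$, and all integers $n\ge1$ and $r\ge r_H(n)$.

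For all $h\in H\cap B_n$ outside a subset of cardinality at most
\[
2\exp(-n/C^{r})\,|H\cap B_n|,
\]
the element $ah$ is a strongly contracting WPD element for $G\curvearrowright X$, and $\tau_X(ah)\ge n/C^r$.
\end{mainthm}

The theorem of Ding and Yang is the case $H=G$, $a=1$. Even for $H=G$, Theorem~\ref{ThmA} adds that the estimate holds uniformly in all balls of the Cayley graph, wherever they are centered.

The function $r_H$ is bounded exactly when some finite subset of $G\setminus E(G)$ meets every conjugate of $H$. In the terminology of \cite{DY}, such a subgroup is \emph{confined} with a \emph{non-degenerate} confining set. All infinite normal subgroups are of this kind.

\begin{cor}[Normal and confined subgroups]\label{CorConfined}
In the setting of Theorem~\ref{ThmA}, let $H$ be an infinite normal subgroup, or any subgroup for which $r_H$ is bounded. Then strongly contracting WPD elements are exponentially generic in $H$ and in each coset $aH$.
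\end{cor}

For the subgroup itself, the constants depend only on $G$, $S$, $X$ and $\sup r_H$, so they are the same for all conjugates of $H$. No other subgroups enjoy this uniformity: if every conjugate of $H$ contains a WPD element of length at most $n_0$ and infinite order, then $r_H\le n_0$.

Theorem~\ref{ThmA} also reaches beyond confined subgroups. If $r_H(n)\le\epsilon\log n$ for large $n$, where $\epsilon\log C<1$, then the exceptional proportion is at most $2\exp(-n^{1-\epsilon\log C})$ for large $n$.

\medskip
\noindent\textbf{Applications to mapping class groups and $\mathrm{Out}(F_N)$.}
The loxodromic elements for the actions on the curve complex and on the free factor complex are, respectively, the pseudo-Anosov and the fully irreducible elements, and they are WPD \cite{MM,BF,BFe}. This gives the following.

\begin{cor}
Let $G$ be the mapping class group of a closed orientable surface of genus at least $2$, or $\mathrm{Out}(F_N)$ with $N\ge3$, with any word metric. Then pseudo-Anosov elements, respectively fully irreducible elements, are exponentially generic in every coset of every infinite normal subgroup of $G$.
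\end{cor}

For example, this applies to the mapping classes that induce a prescribed automorphism of homology, to each term of the Johnson filtration, and to the normal closure of a nontrivial power of a Dehn twist. The subgroup need not be finitely generated.

\medskip
\noindent\textbf{Application to cogrowth.}
For confined subgroups, the inequality $\omega(H)>\omega(G)/2$ is obtained in \cite{DY} from growth tightness and the growth--cogrowth inequality of \cite{DY2}. Theorem~\ref{ThmA} gives it directly, with a lower bound on the gap.

\begin{cor}\label{CorCogrowth}
In the setting of Theorem~\ref{ThmA}, if $r_H$ is bounded by an integer $r$, then $\omega(H)\ge\frac12\omega(G)+C^{-r}$.
\end{cor}

\subsection{Sharpness and arbitrary subgroups}
One would like genericity to hold in every subgroup that contains two independent strongly contracting WPD elements. This is false, and it fails exactly at the logarithmic scale where Theorem~\ref{ThmA} stops.

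\begin{mainthm}[Sharpness]\label{ThmB}
The free group $G$ of rank $14$, with its standard generators, has a non-elementary acylindrical action on a tree with the following properties.
\begin{enumerate}
\item For each integer $r\ge3$ there is a subgroup $H$ with $r_H\le r$ in which the elliptic elements have growth rate at least $\omega(H)-2^{3-r}$.
\item For each $\epsilon>0$ there is a subgroup $H$, acting non-elementarily and with $r_H(n)=O(\log n)$, such that for every $n$ the proportion of loxodromic elements in $H\cap B_n$ is at most $\epsilon$.
\end{enumerate}
\end{mainthm}

Thus the bound in Theorem~\ref{ThmA} is optimal up to the value of $C$, which we do not determine. Something nevertheless survives with no hypothesis on the Schreier graph, or even on the metric.

\begin{mainthm}[Arbitrary length functions]\label{ThmC}
Let a group $G$, not necessarily finitely generated, act isometrically on a geodesic metric space with two independent strongly contracting WPD elements. Let $\ell:G\to[0,\infty)$ satisfy $\ell(gh)\le\ell(g)+\ell(h)$, and suppose that the series $\sum_g e^{-s\ell(g)}$ has a finite critical exponent $\omega$. Let $\mathcal E$ be the set of elements that are not strongly contracting WPD elements. Then
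\[
\sum_{g\in\mathcal E}e^{-\omega\ell(g)}<\infty .
\]
In particular, $|\{g\in\mathcal E:\ell(g)\le n\}|=o(e^{\omega n})$.
\end{mainthm}

Hence WPD elements are generic in any left-invariant metric with purely exponential growth. The theorem applies to the action of any subgroup containing two independent strongly contracting WPD elements, with $\ell$ the ambient word length. By Theorem~\ref{ThmB}(2), the exponent $\omega$ in the conclusion cannot be lowered in general.

\subsection{Previous work and comparison}
Choi proved that pseudo-Anosov elements are generic in every Cayley graph of the mapping class group \cite{Ch1}, and then treated all acylindrically hyperbolic groups \cite{Ch2}. The exponential rate is due to Ding and Yang \cite{DY}. The last two results apply to a finitely generated non-elementary subgroup in its \emph{own} word metrics. The ambient metric poses a different problem, since geodesics between elements of $H$ leave $H$, and the numbers $|H\cap B_n|$ need not be submultiplicative.

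Maher \cite{Ma1} proved genericity in Teichm\"uller balls, and Yang \cite{Y2} proved it for a large class of proper actions with contracting elements. There the contracting elements live in the space used for counting. Theorem~\ref{ThmC} assumes no relation between $\ell$ and the action.

Several of our tools are borrowed. We insert connecting elements into words and recover their positions by acylindricity, as in \cite[Section~4]{DY}. Earlier forms of this idea are Yang's extension lemma \cite{Y1} and the separators of Fujiwara--Sela \cite{FS}. Connectors of the form $qpq^{-1}$ for confined subgroups come from Choi--Gekhtman--Yang--Zheng \cite[Lemma~5.7]{CGYZ}, and we need a version with a linear bound on length. Exponential decay of shadows is familiar for random walks \cite{Ma2}, and the term ``tolerant'' is taken from insertion tolerance in percolation \cite{LS}. From \cite{DY} we quote only the passage from $X$ to a projection complex. Their anchored length estimate and guard decompositions are not used.

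\subsection{Proof strategy}
We first replace $X$ by a quasi-tree with an acylindrical action. The proof of Theorem~\ref{ThmA} then has three steps.

\medskip
\noindent\textbf{(1).} At any position of a word representing an element of $H$, one can insert a connector of length $O(r)$ and still represent an element of $H$. We encode this in a weight on words that drops by a factor of at most $e^{O(r)}$ under such an insertion.

\medskip
\noindent\textbf{(2).} For a word $\w u$, let $\Psi(\w u)$ be the total weight of the group elements that complete it. Insertions at bottlenecks show that completions rarely follow a prescribed direction for long. It follows that the function $\Psi(\w u)e^{-t\|au\|}$, where $\|\cdot\|$ is displacement in the quasi-tree, controls its own sum over all extensions of $\w u$ in normal form. This forces exponential decay in the length of $\w u$, and hence linear progress. The same estimate for reversed words rules out cyclic cancellation.

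\medskip
\noindent\textbf{(3).} The Cauchy--Schwarz inequality on $H\backslash G$ compares the total weight with $|H\cap B_n|$. This step makes the constants independent of $H$.

\medskip
\noindent\textbf{Organization.}
Section~\ref{SecPrelim} sets up connectors, and Section~\ref{SecConn} constructs them in subgroups. The counting estimate is proved in Section~\ref{SecWeights}, and Theorem~\ref{ThmA} and its corollaries in Section~\ref{SecGen}. Sections~\ref{SecSharp} and~\ref{SecLength} prove Theorems~\ref{ThmB} and~\ref{ThmC}.

\section{Preliminaries}\label{SecPrelim}

\subsection{Reduction to a quasi-tree}
An element $g$ is \emph{strongly contracting} on $X$ if $m\mapsto g^mo$ is a quasi-geodesic onto which all balls disjoint from it have uniformly bounded shortest projection. It is \emph{WPD} if for all $x\in X$ and $\epsilon>0$ there is $m$ such that only finitely many elements of $G$ move both $x$ and $g^mx$ by at most $\epsilon$. Two elements are \emph{independent} if they have no conjugate nonzero powers. An action is \emph{acylindrical} if for each $\epsilon$ there are $D$ and $M$ such that, for any two points at distance at least $D$, at most $M$ elements move both by at most $\epsilon$.

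\begin{prop}\label{PropY}
Let a group $G$ act on a geodesic space $X$ with two independent strongly contracting WPD elements. Then $G$ has a Cayley graph $Y$, for a possibly infinite generating set, such that:
\begin{enumerate}
\item $Y$ is a quasi-tree, and the action on $Y$ is acylindrical and non-elementary;
\item every element that is loxodromic on $Y$ is a strongly contracting WPD element on $X$;
\item $\tau_Y$ is at most a constant multiple of $\tau_X$.
\end{enumerate}
The generating set may be chosen to contain any given finite set $S$.
\end{prop}

\begin{proof}
Form the projection complex of the translates of the axes of the given elements, with a large parameter. It is an unbounded quasi-tree with finitely many orbits of vertices \cite{BBF}, and the action on it is acylindrical \cite[Theorem~5.10]{BBFS}. The action is non-elementary because $G$ is not virtually cyclic \cite[Theorem~1.1]{Os}. For this complex, (2) is \cite[Lemma~2.37]{DY}. By \cite[Lemma~2.36]{DY}, displacement in the complex is bounded by an affine function of displacement in $X$, which gives (3). Neither lemma uses finite generation. By the \v Svarc--Milnor argument, the complex is equivariantly quasi-isometric to a Cayley graph of $G$, and adding finitely many generators does not change this.
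\end{proof}

Fix such a graph $Y$, with metric $d$, and write
\[
\|g\|=d(1,g),\qquad (g,h)=\tfrac12\bigl(\|g\|+\|h\|-\|g^{-1}h\|\bigr).
\]
Thus $\|g\|$ is an integer, $\|g\|\le|g|$, and
\[
\|gh\|=\|g\|+\|h\|-2(g^{-1},h),\qquad (g,gh)=\|g\|-(g^{-1},h).
\]
Choose $\delta\ge1$ such that Gromov products in $Y$, at any base point, satisfy
\begin{equation}\label{hyp}
(x,z)\ge\min\{(x,y),(y,z)\}-\delta .
\end{equation}

Bold letters denote words over $S$, and the matching plain letters denote the elements they represent. The length of a word $\w v$ is $|\w v|$. In a quasi-tree, every path passes uniformly close to each point of a geodesic with the same endpoints \cite{Man}. So there is $b$ such that, for $0\le j\le\|v\|$, every word $\w v$ has a factorization $\w v=\w v_1\w v_2$ with
\begin{equation}\label{bottle}
\bigl|\|v_1\|-j\bigr|\le b,\qquad \bigl|\|v_2\|-(\|v\|-j)\bigr|\le b .
\end{equation}

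\begin{lem}\label{LemTrans}
For all $a,h\in G$, we have $\|hah\|\le\max\{\|h\|,\|a\|\}+2\tau_Y(ah)+36\delta$.
\end{lem}

\begin{proof}
Put $x_0=1$, $x_1=h$, $x_2=ha$, $x_3=hah$ and $g=ha$, so that $gx_0=x_2$ and $gx_1=x_3$. Fix $z\in Y$ and let $d_i=d(z,x_i)$. Then $|d_0-d_2|$ and $|d_1-d_3|$ are at most $d(z,gz)$. Applying \eqref{hyp} twice at the base point $z$, we find $i\in\{0,1,2\}$ with
\[
d(x_0,x_3)\le d(x_i,x_{i+1})+(d_0+d_3-d_i-d_{i+1})+4\delta\le\max\{\|h\|,\|a\|\}+2d(z,gz)+4\delta .
\]
Now $\inf_z d(z,gz)\le\tau_Y(g)+16\delta$ by \cite[Chapter~10, Proposition~6.4]{CDP}, and $\tau_Y(g)=\tau_Y(ah)$.
\end{proof}

\subsection{Connectors}
A loxodromic element $f$ lies in a unique maximal virtually cyclic subgroup $E(f)$. For each $\epsilon$, the intersection of $\langle f\rangle$ with the $\epsilon$-neighborhood of $p\langle f\rangle$ has diameter bounded independently of $p\notin E(f)$; see \cite[Section~6.1]{DGO}. We call this the \emph{bounded intersection property}.

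By \cite[Lemmas~5.5 and~5.6]{Hu}, there are pairwise independent loxodromic elements $f_1,\dots,f_5$ with $E(f_i)=\langle f_i\rangle\times E(G)$. In particular $E(f_1)\cap E(f_2)=E(G)$. Their fixed points at infinity are distinct, so there is $\theta\ge4\delta$ with
\[
(f_i^m,f_j^{m'})\le\theta-4\delta\qquad(i\ne j,\ m,m'\in\mathbb Z).
\]
Let $D\ge10\theta$ and $M$ be acylindricity constants for $\epsilon=10\theta$. Let $\F$ consist of one power of each $f_i$, chosen with $\|\cdot\|\ge D$.

By \eqref{hyp}, a given $x\in G$ has Gromov product larger than $\theta-3\delta$ with a power of $f_i$ for at most one $i$. Hence for every $A\subseteq G$ with $|A|\le4$ there is $e\in\F$ such that
\begin{equation}\label{steer}
(e^{\pm1},x)\le\theta-3\delta\qquad\text{for all }x\in A .
\end{equation}

\begin{defn}
An element $c$ is a \emph{connector for} $A\subseteq G$ if $\|c\|\ge D$ and $(c^{\pm1},x)\le\theta-\delta$ for all $x\in A$.
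\end{defn}

The inverse of a connector for $A$ is again one. By \eqref{steer}, the set $\F$ contains a connector for every set with at most four elements.

\begin{lem}\label{LemAlign}
If $c$ is a connector for $A$ and $v,x\in A$, then $(cv,x)\le\theta$.
\end{lem}

\begin{proof}
We have $(c,cv)=\|c\|-(c^{-1},v)>\theta$. By \eqref{hyp}, $\min\{(c,cv),(cv,x)\}\le(c,x)+\delta\le\theta$.
\end{proof}

\begin{lem}[Recovering an insertion]\label{LemDecode}
Fix $k,c\in G$ and an integer $j$. There are at most $M$ pairs $(g,v)$ such that $k=gcv$, $\|g\|=j$, and $c$ is a connector for $\{g^{-1},v\}$.
\end{lem}

\begin{proof}
For such a pair, Lemma~\ref{LemAlign} gives $(g,k)\ge j-\theta$ and $\|k\|\ge j+\|c\|+\|v\|-4\theta$. Therefore
\[
(gc,k)\ge\|k\|-\|v\|\ge j+\|c\|-4\theta .
\]
If $(g',v')$ is another pair, then \eqref{hyp} yields $(g,g')\ge j-2\theta$ and $(gc,g'c)\ge j+\|c\|-5\theta$. Since $\|gc\|$ and $\|g'c\|$ are at most $j+\|c\|$, we obtain $d(g,g')\le4\theta$ and $d(gc,g'c)\le10\theta$. So $g^{-1}g'$ moves both $1$ and $c$ by at most $10\theta$, and there are at most $M$ such elements.
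\end{proof}

\section{Short connectors in subgroups}\label{SecConn}

In Sections~\ref{SecConn}--\ref{SecGen} we work in the setting of Theorem~\ref{ThmA}. Unless stated otherwise, constants depend only on $G$, $S$, $X$ and the choices made in Section~\ref{SecPrelim}.

\begin{lem}\label{LemSep}
For every $R\ge1$ there is $q\in G$ with $|q|=O(R)$ such that $\|p\|\le R$ and $\|qpq^{-1}\|\le R$ together imply $p\in E(G)$.
\end{lem}

\begin{proof}
Take $q=f_2^{-N}f_1^N$, with $N$ to be chosen. Given $p$ as in the statement, put $p_0=f_1^Npf_1^{-N}$. Then $p_0$ moves both $f_1^N$ and $f_2^N$ by at most $R$, so $d(p_0,f_i^N)\le\|f_i^N\|+R$ for $i=1,2$. The four-point form of \eqref{hyp} gives
\[
\|p_0\|+d(f_1^N,f_2^N)\le\|f_1^N\|+\|f_2^N\|+R+2\delta ,
\]
and hence $\|p_0\|\le R+2\theta$.

So for $i=1,2$, the element $p_0$ moves both ends of a geodesic $[1,f_i^N]$ by at most $R+2\theta$. By thinness of quadrilaterals and the Morse lemma, $\langle f_i\rangle$ meets a neighborhood of $p_0\langle f_i\rangle$ of uniform radius in a set of diameter at least $N\tau_Y(f_i)-2R-O(1)$. For a suitable $N=O(R)$, the bounded intersection property forces $p_0\in E(f_1)\cap E(f_2)=E(G)$. As $E(G)$ is normal, $p\in E(G)$.
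\end{proof}

\begin{prop}\label{PropConn}
There is an integer $C_0\ge1$ with the following property. Let $H\le G$, let $r\ge r_H(n)$ be an integer, and suppose that $l:=C_0r\le n$. If $Hu$ meets $B_{n-l}$ and $|A|\le3$, then there is a connector $c$ for $A$ with $|c|\le l$ and $ucu^{-1}\in H$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{LemSep} with $R=r+2D+2\max_{e\in\F}\|e\|$ to obtain $q$. Choose $e\in\F$ satisfying \eqref{steer} for $A\cup\{q\}$. Since $r\ge1$, we have $2|eq|+r\le C_0r$ for a suitable constant $C_0$.

The coset $Hueq$ meets $B_n$. So there is $p\in(ueq)^{-1}H(ueq)$ with $|p|\le r$ and $p\notin E(G)$. Put
\[
c=(eq)\,p\,(eq)^{-1}.
\]
Then $|c|\le l$ and $ucu^{-1}\in H$. By the choice of $q$ we have $\|qpq^{-1}\|>R$, so $\|c\|\ge r+2D$. Consequently
\[
(c^{\pm1},eq)=\tfrac12\bigl(\|c\|+\|eq\|-\|eqp^{\mp1}\|\bigr)\ge D,\qquad (eq,e)\ge D-\theta .
\]
For $x\in A$, two applications of \eqref{hyp} give
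\[
\min\{(x,c^{\pm1}),(c^{\pm1},eq),(eq,e)\}\le(x,e)+2\delta\le\theta-\delta .
\]
The last two terms of the minimum exceed $\theta$. Hence $(x,c^{\pm1})\le\theta-\delta$.
\end{proof}

\section{Tolerant weights and linear progress}\label{SecWeights}

\subsection{Setup}
Let $S^*$ be the set of all words over $S$.

\begin{defn}
A summable function $W:S^*\to[0,\infty)$ is \emph{$Q$-tolerant} if there is a set $\mathcal C$ of at most $Q$ words with the following property. For all words $\w w_1,\w w_2$ and all $A\subseteq G$ with $|A|\le3$, some $\w c\in\mathcal C$ represents a connector for $A$ and satisfies
\[
W(\w w_1\w c\w w_2)\ge Q^{-1}W(\w w_1\w w_2).
\]
\end{defn}

Fix a $Q$-tolerant weight $W$. For a word $\w u$, define a finite measure $\mu_{\w u}$ on $G$ and its total mass by
\[
\mu_{\w u}(v)=\max\{W(\w u\w v):\ \w v\text{ represents }v\},\qquad \Psi(\w u)=\mu_{\w u}(G).
\]
We take a maximum because we count elements and not words. It is attained since $W$ is summable. Note that $W(\w u)\le\Psi(\w u)$. Write $\Psi_0$ for the value of $\Psi$ at the empty word, and put
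\begin{equation}\label{consts}
\beta=b+2\theta,\qquad\Lambda=(2b+1)MQ^2,\qquad\alpha=\frac1{4\beta\Lambda},\qquad t=\frac\alpha4,\qquad L=\frac{16\Lambda}{t^2}.
\end{equation}
Then $e^{\alpha\beta}\le2$, and $\Lambda$, $1/\alpha$ and $L$ are constant multiples of powers of $Q$.

Order $S$, and let $\T$ be the set of lexicographically least geodesic words. This set is closed under prefixes and maps bijectively onto $G$. The goal of the section is the following estimate.

\begin{thm}\label{ThmWeight}
For all $a\in G$ and $n\ge1$, the words $\w h\in\T$ with $n/2\le|h|\le n$ and $\tau_Y(ah)<\frac n{8L}-18\delta$ have total $W$-weight at most
\[
3Ln\exp\Bigl(-\frac{\alpha n}{8L}\Bigr)\Psi_0 .
\]
\end{thm}

\subsection{Decay of shadows}

\begin{lem}\label{LemShadow}
For every word $\w u$, every $y\in G$ and every $j\in\mathbb R$, each of the sets
\[
\{v:(v,y)\ge j\}\qquad\text{and}\qquad\{v:(v^{-1},y)\ge j\}
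\]
has $\mu_{\w u}$-measure at most $2e^{-\alpha j}\Psi(\w u)$.
\end{lem}

\begin{proof}
Let $\sigma(j)$ be the measure of the first set. We may assume $j\ge0$. Suppose $(v,y)\ge j$, so that $\|v\|\ge j$. Take a word $\w v$ realizing $\mu_{\w u}(v)$, and factor it as $\w v_1\w v_2$ according to \eqref{bottle}. Then $(v_1,v)\ge j-b$.

Apply tolerance to $\w u\w v_1$ and $\w v_2$ with $A=\{v_1^{-1},v_1^{-1}y,v_2\}$. This gives $\w c\in\mathcal C$ such that $k=v_1cv_2$ satisfies $\mu_{\w u}(k)\ge\mu_{\w u}(v)/Q$. By Lemma~\ref{LemAlign}, $(k,v_1)\ge\|v_1\|-\theta$, and so
\[
(k,y)\ge\min\{(k,v_1),(v_1,v),(v,y)\}-2\delta\ge j-\beta .
\]
Moving the base point to $v_1$ and using Lemma~\ref{LemAlign} again,
\[
(k,y)\le\|v_1\|+(cv_2,v_1^{-1}y)\le j+b+\theta<j+\beta .
\]

There are at most $Q$ choices for $c$ and at most $2b+1$ for $\|v_1\|$. By Lemma~\ref{LemDecode}, the map $v\mapsto k$ is at most $(2b+1)QM$-to-one. Hence
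\[
\sigma(j+\beta)\le\sigma(j)\le\Lambda\bigl(\sigma(j-\beta)-\sigma(j+\beta)\bigr),
\]
that is, $\sigma(j+\beta)\le(1+1/\Lambda)^{-1}\sigma(j-\beta)$. Iterating, and using $e^{1/(2\Lambda)}\le1+1/\Lambda\le2$, we obtain
\[
\sigma(j)\le(1+1/\Lambda)^{-\lfloor j/(2\beta)\rfloor}\Psi(\w u)\le2e^{-\alpha j}\Psi(\w u).
\]

For the second set, consider the weight $\w v\mapsto W(\w u\w v^{-1})$, where $\w v^{-1}$ is the formal inverse of $\w v$. It is $Q$-tolerant, with $\mathcal C^{-1}$ in place of $\mathcal C$. Apply the first estimate to this weight and the empty word.
\end{proof}

\begin{lem}\label{LemPrefix}
Let $y\in G$, $j\in\mathbb R$, and let $m\ge0$ be an integer. Let $\mathcal G$ be a set of words representing pairwise distinct elements $g$, all with $\|g\|=m$ and $(g,y)\ge j$. Then for every word $\w u$,
\[
\sum_{\w g\in\mathcal G}\Psi(\w u\w g)\le4\Lambda e^{-\alpha j}\Psi(\w u).
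\]
\end{lem}

\begin{proof}
Given $\w g\in\mathcal G$ and $v\in G$, take a word $\w v$ realizing $\mu_{\w u\w g}(v)$. Apply tolerance to $\w u\w g$ and $\w v$ with $A=\{g^{-1},v\}$. The resulting element $k=gcv$ has $\mu_{\w u}(k)\ge\mu_{\w u\w g}(v)/Q$. Moreover $(k,g)\ge m-\theta\ge j-\theta$, so $(k,y)\ge j-\beta$ by \eqref{hyp}. By Lemma~\ref{LemDecode}, the map $(\w g,v)\mapsto k$ is at most $QM$-to-one. The sum is therefore at most $Q^2M\,\mu_{\w u}\{k:(k,y)\ge j-\beta\}$, and Lemma~\ref{LemShadow} applies.
\end{proof}

\subsection{Linear progress}
Fix $a\in G$ and define
\[
\Phi(\w u)=\Psi(\w u)\exp\bigl(-t(\|au\|-\|a\|)\bigr),\qquad Z_m=\sum_{\w u\in\T,\ |\w u|\ge m}\Phi(\w u).
\]

\begin{prop}\label{PropProgress}
For every integer $m\ge0$, we have $Z_m\le Le^{-m/L}\Psi_0$.
\end{prop}

\begin{proof}
Let $\w u\in\T$ and $y=(au)^{-1}$, so that $\|aug\|-\|au\|=\|g\|-2(g,y)$. The words $\w g$ with $\w u\w g\in\T$ represent distinct elements. Sort them by the non-negative integers $i=\|g\|$ and $i'=2(g,y)$, and apply Lemma~\ref{LemPrefix} to each class. Since $\alpha/2=2t$,
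\begin{equation}\label{self}
\sum_{\w g:\ \w u\w g\in\T}\Phi(\w u\w g)\le4\Lambda\Phi(\w u)\sum_{i,i'\ge0}e^{-ti+ti'-2ti'}=\frac{4\Lambda\,\Phi(\w u)}{(1-e^{-t})^2}\le L\,\Phi(\w u).
\end{equation}
For the empty word this says $Z_0\le L\Psi_0<\infty$. Summing \eqref{self} over the words $\w u\in\T$ of length $m$ gives $Z_m\le L(Z_m-Z_{m+1})$. Hence $Z_{m+1}\le(1-1/L)Z_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmWeight}]
Put $j=n/(8L)$. We divide the words $\w h\in\T$ with $n/2\le|h|\le n$ into three classes.

\medskip
\noindent\textbf{Case 1:} $\|ah\|<\|a\|+4j$. Here $W(\w h)\le e^{4tj}\Phi(\w h)$. By Proposition~\ref{PropProgress}, these words have total weight at most
\[
Le^{4tj-4j}\Psi_0\le Le^{-\alpha j}\Psi_0 .
\]

\medskip
\noindent\textbf{Case 2:} $\|ah\|\ge\|a\|+4j$ and $(h^{-1},ah)\ge j$. Since $\|h\|\ge4j$, we can use \eqref{bottle} to write $\w h=\w u\w v$ with $\bigl|\|v\|-j\bigr|\le b$ and $\|u\|\le\|h\|-j+b$. Then
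\[
(v^{-1},h^{-1})=\tfrac12\bigl(\|v\|+\|h\|-\|u\|\bigr)\ge j-b,\qquad (ah,au)\ge\|ah\|-\|v\|\ge j-b .
\]
By \eqref{hyp}, $(v^{-1},au)\ge j-b-2\delta\ge j-\beta$.

For a fixed $\w u$, distinct words $\w h$ give distinct elements $v$, and $W(\w h)\le\mu_{\w u}(v)$. So by Lemma~\ref{LemShadow} with $y=au$, the words $\w h$ that lead to $\w u$ have total weight at most $4e^{-\alpha j}\Psi(\w u)$. Now $\w u\in\T$ and $\|u\|\le n$. Lemma~\ref{LemPrefix}, applied to the empty word with $j=0$ and $m=0,\dots,n$, bounds the sum of $\Psi(\w u)$ over such words by $4\Lambda(n+1)\Psi_0$. This class therefore has weight at most
\[
16\Lambda(n+1)e^{-\alpha j}\Psi_0\le2Lne^{-\alpha j}\Psi_0 .
\]

\medskip
\noindent\textbf{Case 3:} $\|ah\|\ge\|a\|+4j$ and $(h^{-1},ah)<j$. Then
\[
\|hah\|=\|h\|+\|ah\|-2(h^{-1},ah)\ge\|h\|+\|a\|+2j ,
\]
and Lemma~\ref{LemTrans} gives $\tau_Y(ah)\ge j-18\delta$. Thus every word considered in the theorem falls under Case 1 or Case 2.
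\end{proof}

\section{Genericity of WPD elements in subgroups}\label{SecGen}

Fix $H$, $n$ and $r\ge r_H(n)$. Let $l=C_0r$ be as in Proposition~\ref{PropConn}, and assume for now that $n\ge4l$. Put $N(m)=|H\cap B_m|$ and $K=2|S|$. There are at most $K^m$ words of length at most $m$.

\subsection{Regularity of growth}

\begin{lem}\label{LemReg}
For every integer $i\ge0$, we have $N(n+i)\le MK^{2l+1+i}\,n\,N(n)$.
\end{lem}

\begin{proof}
Let $m=\lfloor(n-l)/2\rfloor$, and put $\varphi(x)=|x\cap B_m|$ for each coset $x\in H\backslash G$. For $z\in G$, let $P(z)$ be the number of pairs $(u,v)\in B_m^2$ with $uzv\in H$. This condition means $Huz=Hv^{-1}$, and $B_m$ is symmetric. So by the Cauchy--Schwarz inequality,
\[
P(z)=\sum_x\varphi(x)\varphi(xz)\le\sum_x\varphi(x)^2=P(1).
\]
Each element of $B_{n+i}$ has the form $uzv$ with $u,v\in B_m$ and $z\in B_{l+1+i}$. Hence $N(n+i)\le K^{l+1+i}P(1)$.

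For a pair $(u,v)$ counted by $P(1)$, Proposition~\ref{PropConn} gives a connector $c\in B_l$ for $\{u^{-1},v\}$ with $ucv=(ucu^{-1})uv\in H\cap B_n$. There are at most $K^l$ choices for $c$ and at most $n$ for $\|u\|$. By Lemma~\ref{LemDecode}, $P(1)\le MK^lnN(n)$.
\end{proof}

\subsection{The weight associated with a subgroup}
Call a word $\w w$ \emph{allowed} if $w\in H$ or $|\w w|>3n/2$. Define
\[
W(\w w)=\begin{cases}K^{-3\max\{0,\,|\w w|-n\}}&\text{if $\w w$ is allowed,}\\ 0&\text{otherwise.}\end{cases}
\]
All long words are allowed so that we never need to know the Schreier graph outside its $n$-ball.

\begin{lem}\label{LemW}
The weight $W$ is $Q$-tolerant for $Q=K^{3l}$. With the constants \eqref{consts},
\[
\Psi_0\le3MQ\,n\,N(n)\qquad\text{and}\qquad N(\lfloor n/2\rfloor)\le4\Lambda e^{-\alpha n/(4l)}\Psi_0 .
\]
\end{lem}

\begin{proof}
For $m>3n/2$, the words of length $m$ have total weight $|S|^mK^{-3(m-n)}\le2^{-m}$. In particular $W$ is summable.

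Let $\mathcal C$ consist of all words of length at most $l$. For tolerance, it suffices to show that if $\w w_1\w w_2$ is allowed, then so is $\w w_1\w c\w w_2$ for some $\w c\in\mathcal C$ representing a connector for the given set $A$. If $|\w w_1\w w_2|>3n/2$, any connector in $B_l$ will do, and Proposition~\ref{PropConn} with $u=1$ provides one. Otherwise $Hw_1=Hw_2^{-1}$, and one of the two words has length at most $3n/4\le n-l$. In this case apply Proposition~\ref{PropConn} with $u=w_1$.

The elements outside $H$ contribute at most $\sum_{m\ge1}2^{-m}=1$ to $\Psi_0$. So by Lemma~\ref{LemReg},
\[
\Psi_0\le1+\sum_{i\ge0}K^{-3i}N(n+i)\le1+2MK^{2l+1}nN(n)\le3MQ\,nN(n).
\]

Finally, if $c$ is a connector for $\{y^{-1}\}$, then $\|yc\|\ge\|y\|+1$. Using Proposition~\ref{PropConn} with $u=1$ a total of $\lfloor n/(2l)\rfloor$ times, we obtain a word $\w y$ with $y\in H$, $|\w y|\le n/2$ and $\|y\|\ge n/(4l)$. Every $v\in H$ with $|v|\le n/2$ has $\mu_{\w y}(v)=1$, so $N(\lfloor n/2\rfloor)\le\Psi(\w y)$. Lemma~\ref{LemPrefix} with $\mathcal G=\{\w y\}$ and $j=\|y\|$ gives $\Psi(\w y)\le4\Lambda e^{-\alpha\|y\|}\Psi_0$.
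\end{proof}

\subsection{Proofs of Theorem~\ref{ThmA} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
The normal form of an element of $H\cap B_n$ has weight $1$. By Theorem~\ref{ThmWeight} and Lemma~\ref{LemW}, when $n\ge4l$ the proportion of $h\in H\cap B_n$ with $\tau_Y(ah)<\frac n{8L}-18\delta$ is at most
\[
3MQn\Bigl(3Lne^{-\alpha n/(8L)}+4\Lambda e^{-\alpha n/(4l)}\Bigr).
\]
Each of $l$, $Q$, $\Lambda$, $1/\alpha$ and $L$ is at most $e^{O(r)}$, with constants independent of $H$, $a$ and $n$. By Proposition~\ref{PropY}, there is thus a constant $C_1\ge2$ such that the following holds with $J=C_1^r$. If $n\ge J$, then $ah$ is a strongly contracting WPD element with $\tau_X(ah)\ge n/J$, except for a proportion of at most
\[
Jn^2e^{-n/J}\le3J^3e^{-n/(2J)}
\]
of the elements $h\in H\cap B_n$.

Take $C=32C_1^2$. If $n\ge16J^2$, then $3J^3\le e^{n/(4J)}$, so the proportion is at most $e^{-n/(4J)}\le e^{-n/C^r}$. If $n<16J^2$, then $2e^{-n/C^r}\ge2e^{-1/2}>1$ and there is nothing to prove.
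\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorConfined}]
We have
\[
a(H\cap B_{n-|a|})\subseteq aH\cap B_n\subseteq a(H\cap B_{n+|a|}).
\]
By Lemma~\ref{LemReg}, the ratio of the cardinalities of the two outer sets is $O(n)$. Apply Theorem~\ref{ThmA} to the larger one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorCogrowth}]
For each $u\in B_m$, Proposition~\ref{PropConn} gives a connector $c\in B_l$ for $\{u^{-1}\}$ with $ucu^{-1}\in H\cap B_{2m+l}$. By Lemma~\ref{LemDecode}, this produces at least $|B_m|/(MK^l(m+1))$ distinct elements. They are conjugate into $B_l$, so their translation lengths on $X$ are bounded. For large $m$ they are therefore exceptional in Theorem~\ref{ThmA} with $a=1$, and
\[
\frac{|B_m|}{MK^l(m+1)}\le2e^{-2m/C^r}N(2m+l).
\]
Take logarithms, divide by $2m$, and let $m\to\infty$.
\end{proof}

\section{Sharpness}\label{SecSharp}

Let $F$ be free of rank $13$ and $G=F*\langle s\rangle$, with the standard generators. The action of $G$ on the Bass--Serre tree of this splitting is acylindrical and non-elementary, and $F$ is elliptic. Put $\lambda=25$ and $p(m)=(m+1)^{-13/2}$. There are at most $2\lambda^m$ reduced words of length $m$ in $F$.

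We use two consequences of Sharp's local limit theorem \cite{Sh}. There is $C_2\ge1$ such that at most $C_2\lambda^mp(m)$ reduced words of length $m$ have any given image in $F/[F,F]=\mathbb Z^{13}$, and
\begin{equation}\label{comm}
|[F,F]\cap B_n|\ge C_2^{-1}\lambda^np(n)\qquad(n\ge0).
\end{equation}
Since $p$ is summable and $p(\lceil m/2\rceil)=O(p(m))$, we may enlarge $C_2$ so that the convolution $p*p$ is at most $C_2p$.

\subsection{Construction}
Let $\rho:\mathbb Z_{\ge0}\to\{3,4,\dots\}$ be non-decreasing. Start with the Cayley graph of $\mathbb Z^{13}$, labeled by the generators of $F$ and rooted at $0$. Write $|x|$ for distance to the root. Repeat the following two operations indefinitely:
\begin{itemize}
\item at each vertex $x$ with no $s$-edge, attach a new cycle labeled $s^{\rho(|x|)}$;
\item at each vertex with no $F$-edge, attach a new copy of the Cayley tree of $F$.
\end{itemize}
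Each piece is attached at a single vertex, so earlier distances do not change. The union is the Schreier graph of a subgroup $H$. It contains $[F,F]*\langle s^{\rho(0)}\rangle$, so it acts non-elementarily. Each vertex $x$ lies on an $s$-cycle of length at most $\rho(|x|)$, and hence $r_H(n)\le\rho(n)$.

An \emph{excursion at} $x\in\mathbb Z^{13}$ is a nonempty reduced loop at $x$ that uses no edge of the initial graph. It contains a whole $s$-cycle, so its length is at least $\rho(|x|)$. Its label is a product of conjugates of powers of $s$, and so lies in the kernel of the retraction $G\to F$ that kills $s$. The sum of the images of the $28$ generators of $G$ has norm $2\sqrt{25}+2=12$ on $\ell^2(F)$, by Kesten's theorem \cite{Ke}. Hence there are at most $12^m\le(\lambda/2)^m$ excursions of length $m$ at $x$.

The reduced word of an element of $H$ has the form
\begin{equation}\label{decomp}
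a_0e_1a_1\cdots e_ka_k ,
\end{equation}
where the $a_i$ are reduced, possibly empty, paths in $\mathbb Z^{13}$ and the $e_i$ are excursions. If $k=0$, the element lies in $[F,F]$ and is elliptic.

\subsection{Proof of Theorem~\ref{ThmB}}
For (1), take $\rho\equiv r$. Put $\eta=2^{3-r}\le1$ and $z=e^{-\eta}/\lambda$. Give a path of length $m$ the weight $z^m$. The excursions at a given vertex have total weight at most $\sum_{m\ge r}2^{-m}=\eta/4$. By \eqref{decomp},
\[
\sum_{h\in H}z^{|h|}\le\sum_{k\ge0}\Bigl(\frac2{1-e^{-\eta}}\Bigr)^{k+1}\Bigl(\frac\eta4\Bigr)^k<\infty ,
\]
because $1-e^{-\eta}>\eta/2$. So $\omega(H)\le\log\lambda+\eta$, while $\omega([F,F])=\log\lambda$ by \eqref{comm}.

For (2), take $\rho(m)=\lceil R\log(m+3)\rceil$ with $R$ large. An excursion of length $m$ at $x$ requires $m\ge R$ and $|x|+3\le e^{m/R}$. So the number of excursions of length $m$, at all vertices of $\mathbb Z^{13}$ together, is zero for $m<R$ and at most $(2e^{m/R})^{13}(\lambda/2)^m$ otherwise. Given $\eta>0$, we can choose $R$ so that this number is at most $\eta\lambda^mp(m)$ for every $m$.

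Once the excursions in \eqref{decomp} and their base points are fixed, each $a_i$ has a prescribed image in $\mathbb Z^{13}$. The number of elements of $H$ of length $m$ with $k$ excursions is therefore at most
\[
C_2^{k+1}\eta^k\lambda^m\,p^{*(2k+1)}(m)\le C_2(C_2^3\eta)^k\lambda^mp(m).
\]
For small $\eta$, summing over $k\ge1$ and $m\le n$ gives $O(\eta\lambda^np(n))$, with an absolute constant. By \eqref{comm}, this is at most $\epsilon|H\cap B_n|$ for all $n$ once $\eta$ is small enough. \qed

\section{Arbitrary length functions}\label{SecLength}

We now prove Theorem~\ref{ThmC}. We use only Proposition~\ref{PropY}, the set $\F$, and Lemmas~\ref{LemTrans}, \ref{LemAlign} and~\ref{LemDecode}, none of which needs finite generation. A geodesic from $1$ to a non-loxodromic element is roughly symmetric about its midpoint. The idea is that this symmetry marks a position inside a longer product.

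We write $x\approx y$ when $d(x,y)=O(1)$. Geodesics are parametrized by arc length.

\subsection{Periods}
The first lemma is the standard commutator argument for overlapping axes; compare \cite[Proposition~6]{BF}.

\begin{lem}\label{LemPeriod}
For every $R_0$ there are $\epsilon\in(0,1/100)$ and $R_1$ with the following property. Let $\zeta$ be a geodesic of length at least $T$ starting at $1$. For $i=1,2$, suppose that $\phi_i\in G$ and $R_1\le\Delta_i\le4\epsilon T$ satisfy
\begin{equation}\label{period}
d\bigl(\phi_i\zeta(t),\zeta(t+\Delta_i)\bigr)\le R_0\qquad(0\le t\le T/4).
\end{equation}
Then $(\phi_1^{-1},\phi_2^{-1})\ge\min\{\Delta_1,\Delta_2\}-R_1$.
\end{lem}

\begin{proof}
In this proof, implied constants depend only on $R_0$ and $\delta$. For $z\in\zeta([0,T/5])$ we have $d(z,\phi_iz)=\Delta_i+O(1)$ and $d(z,\phi_i^2z)=2\Delta_i+O(1)$. If $R_1$ is large, the local-to-global principle applies to the sequence $(\phi_i^mz)_{m\in\mathbb Z}$. It shows that $\phi_i$ is loxodromic, that $\tau_i:=\tau_Y(\phi_i)=\Delta_i+O(1)\le8\epsilon T$, and that $z$ is within $O(1)$ of a $(1,O(1))$-quasi-geodesic line joining the fixed points of $\phi_i$.

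Each power $\phi_i^m$ translates this line by $m\tau_i$, up to an error $O(1)$ independent of $m$. Consequently
\begin{equation}\label{back}
(\phi_i^{-1},\phi_i^{-m})\ge\Delta_i-O(1)\qquad(m\ge1),
\end{equation}
and $\phi_i^m\zeta(t)\approx\zeta(t+m\tau_i)$ whenever both parameters lie in $[0,T/5]$.

It follows that $\phi_1^{-m}\phi_2^{-1}\phi_1^m\phi_2$ moves $\zeta(0)$ and $\zeta(T/10)$ by $O(1)$, provided $m\ge0$ and $8\epsilon(m+1)\le1/10$. Let $D'$ and $M'$ be acylindricity constants for this error. Choose $\epsilon$ so small that $m=0,\dots,M'$ are all permitted, and take $R_1\ge D'$, so that $T/10\ge D'$. Then two of these commutators coincide, so $\phi_2$ commutes with a nonzero power of $\phi_1$. Thus $\phi_1$ and $\phi_2$ have the same fixed points. Both translate in the direction of $\zeta$, so their repelling points agree, and $(\phi_1^{-m},\phi_2^{-m})\to\infty$. The lemma follows from \eqref{back} and \eqref{hyp}, after enlarging $R_1$.
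\end{proof}

\subsection{Non-loxodromic elements as markers}

\begin{prop}\label{PropMark}
There are $\epsilon\in(0,1/100)$, $T_0$ and $M_1$ such that the following holds for $T\ge T_0$. Let
\[
\mathcal N_T=\{g:\ \tau_Y(g)=0,\ T\le\|g\|\le(1+\epsilon)T\}.
\]
To each triple $(u,g,v)$ with $\|u\|\le\epsilon T$, $g\in\mathcal N_T$ and $v\in G$ one can assign $c,c'\in\F$ so that the map $(u,g,v)\mapsto k=ucgc'v$ is at most $M_1$-to-one, and $\|k\|\ge T$.
\end{prop}

\begin{proof}
Let $R_0$ be the implied constant in \eqref{shift} below, multiplied by three. It depends only on $\delta$ and $\theta$. Let $\epsilon$ and $R_1$ be given by Lemma~\ref{LemPeriod}. We take $\Delta_0\ge R_1$ large, and then $T_0$ large. Implied constants do not depend on $\Delta_0$ or $T$.

\medskip
\noindent\textbf{Step 1: Defining the map.}
For $g\in\mathcal N_T$, fix a geodesic $\zeta_g$ from $1$ to $g$. Call $\phi$ a \emph{period} of $g$ if it satisfies \eqref{period} along $\zeta_g$ with a shift in $[\Delta_0,4\epsilon T]$. Let $\phi_g$ be a period of $g$ if there is one, and let $\phi_g=1$ otherwise.

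Choose a connector $c'\in\F$ for $\{g,g^{-1},v,\phi_g^{-1}\}$ and put $y=c'v$. Then choose a connector $c\in\F$ for $\{u^{-1},gy,y,\phi_g^{-1}\}$ and put $x=uc$. Thus $k=xgy$. By Lemma~\ref{LemAlign},
\begin{equation}\label{small}
(y,g^{\pm1}),\quad(y,\phi_g^{-1}),\quad(x^{-1},gy),\quad(x^{-1},y),\quad(x^{-1},\phi_g^{-1})\quad\text{are all at most }\theta .
\end{equation}
In particular $\|k\|\ge\|x\|+\|g\|+\|y\|-4\theta\ge\|x\|+\|g\|\ge T$.

Let $\xi$ be a geodesic from $1$ to $k$. Put $s=\|x\|$, $e=\|x\|+\|g\|$ and $\gamma=xgx^{-1}$. Then $x\approx\xi(s)$ and $xg\approx\xi(e)$, so $x\zeta_g(t)\approx\xi(s+t)$ for $0\le t\le\|g\|$. Lemma~\ref{LemTrans} with $a=1$ gives $(g,g^{-1})\ge\|g\|/2-18\delta$, and hence $g\zeta_g(t)\approx\zeta_g(\|g\|-t)$ for $0\le t\le T/2$. Therefore
\begin{equation}\label{mirror}
x\zeta_g(t)\approx\xi(s+t),\qquad xg\zeta_g(t)\approx\gamma\xi(s+t)\approx\xi(e-t)\qquad(0\le t\le T/2).
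\end{equation}

\medskip
\noindent\textbf{Step 2: The element $k$ determines $s+e$ up to $\Delta_0$.}
Consider two triples with image $k$, marked by indices $1$ and $2$. Suppose that
\[
\Delta:=(s_1+e_1)-(s_2+e_2)\ge\Delta_0 .
\]
Since $s_i\le\epsilon T+O(1)$, we have $\Delta\le4\epsilon T$. At least one of $s_1-s_2$ and $e_1-e_2$ is at least $\Delta/2$. In the first case set
\[
g=g_1,\quad w=x_1^{-1},\quad\eta(t)=x_1^{-1}\xi(s_1+t),\quad\phi=x_1^{-1}\gamma_1^{-1}\gamma_2x_1 ,
\]
and in the second case set
\[
g=g_2,\quad w=y_2,\quad\eta(t)=(x_2g_2)^{-1}\xi(e_2-t),\quad\phi=(x_2g_2)^{-1}\gamma_2\gamma_1^{-1}x_2g_2 .
\]
In both cases $\eta$ is a geodesic that starts at $w$ at a time no later than $-\Delta/2$. Composing the two reflections in \eqref{mirror} gives
\begin{equation}\label{shift}
\eta(t)\approx\zeta_g(t)\quad(0\le t\le T/2),\qquad \phi\eta(t)\approx\eta(t+\Delta)\quad(-\Delta/2\le t\le T/4).
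\end{equation}
So $\phi$ is a period of $g$, and Lemma~\ref{LemPeriod} gives $(\phi^{-1},\phi_g^{-1})\ge\Delta_0-R_1$.

Let $z=\eta(-\Delta/2)$. Since $\eta(0)\approx1$, we have
\[
d(z,\phi^{-1})=d(\phi z,1)=\Delta/2+O(1),\qquad d(z,w)=\|w\|-\Delta/2+O(1),
\]
and $\|\phi\|=\Delta+O(1)$. Hence $d(w,\phi^{-1})\le\|w\|+O(1)$ and $(w,\phi^{-1})\ge\Delta/2-O(1)$. By \eqref{hyp}, $(w,\phi_g^{-1})\ge\Delta_0/2-O(1)$. For large $\Delta_0$ this contradicts \eqref{small}.

\medskip
\noindent\textbf{Step 3: Recovering the triple.}
By Step 2 and \eqref{mirror}, for any two triples with image $k$ the element $\gamma_1^{-1}\gamma_2$ moves $\xi(T/10)$ and $\xi(T/5)$ by at most $\Delta_0+O(1)$. For large $T_0$, acylindricity leaves boundedly many possibilities for $\gamma$.

Fix $\gamma$. Then $xy=\gamma^{-1}k$ is known. Since $(g,gy)\ge T-\theta$ and $(g,y)\le\theta$, we have $(gy,y)\le\theta+\delta$. Together with \eqref{small}, this gives
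\[
(k,xy)=\|x\|+(gy,y)-(x^{-1},gy)-(x^{-1},y)=\|x\|+O(1).
\]
So $\|u\|$ is known up to $O(1)$. Lemma~\ref{LemDecode}, applied to $k=uc(gy)$, leaves boundedly many choices for $(u,c)$. These determine $g=x^{-1}\gamma x$ and $y$. Finally $v=c'^{-1}y$ for one of five elements $c'$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmC}}
Fix $\sigma\in(\omega,\omega+1]$ and put
\[
U(T)=\sum_{\|g\|\le T}e^{-\sigma\ell(g)},\qquad\nu(T)=\sum_{g\in\mathcal N_T}e^{-\sigma\ell(g)},\qquad\kappa=\min_{c\in\F\cup\{1\}}e^{-(\omega+1)\ell(c)} .
\]
Then $\kappa\le U(T)\le U(\infty)<\infty$. By Proposition~\ref{PropY}(2) and monotone convergence, it suffices to bound the sum of $e^{-\sigma\ell(g)}$ over the non-loxodromic elements of $G$, independently of $\sigma$.

Increase $T_0$ so that $\|c\|\le T_0/4$ for all $c\in\F$. Send a pair $(g,v)$ with $\|g\|\le T_0$ to $gcv$, where $c\in\F$ is a connector for $\{g^{-1},v\}$. Subadditivity of $\ell$ and Lemma~\ref{LemDecode} give
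\[
\kappa\,U(T_0)U(\infty)\le5M(T_0+1)U(\infty).
\]
So $U(T_0)$ is bounded independently of $\sigma$.

For $T\ge T_0$, write $U_-=U(\epsilon T)$ and $U_+=U(2T)$. Apply Proposition~\ref{PropMark} first with all $v\in G$, and then only with $\|v\|\le\epsilon T$, in which case $T\le\|k\|\le2T$. This gives
\[
\kappa^2U_-\nu(T)\le M_1\qquad\text{and}\qquad\kappa^2U_-^2\nu(T)\le M_1(U_+-U_-).
\]
Multiply the first inequality by $U_+-U_-$, add the second, and divide by $\kappa^2U_-U_+$. We obtain
\[
\nu(T)\le\frac{2M_1}{\kappa^2}\Bigl(\frac1{U(\epsilon T)}-\frac1{U(2T)}\Bigr).
\]
Now let $T=(1+\epsilon)^iT_0$ with $i\ge0$. The sets $\mathcal N_T$ cover the non-loxodromic elements with $\|g\|\ge T_0$. Each real number lies in boundedly many of the intervals $[\epsilon T,2T]$, and $1/U$ is non-increasing with values in $(0,1/\kappa]$. Hence the sum of the $\nu(T)$ is bounded independently of $\sigma$. This proves convergence.

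Finally, $\omega>0$, because $G$ contains a free subgroup of rank two and $\ell$ is subadditive. So
\[
e^{-\omega n}\,|\{g\in\mathcal E:\ell(g)\le n\}|=\sum_{g\in\mathcal E,\ \ell(g)\le n}e^{-\omega\ell(g)}e^{-\omega(n-\ell(g))}
\]
tends to zero by dominated convergence. \qed

\end{document}
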